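# Algebras of acyclic cluster type: a short proof of the derived equivalence classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amiot and Oppermann proved that two algebras of global dimension at most 2 and of acyclic cluster type are derived equivalent exactly when they are linked by graded mutations. We give a simpler proof. The graded mutation rule is read off from Auslander–Reiten triangles, and the derived category is then identified directly with an orbit category of graded modules over a path algebra. The classifications in tree type and in type $\widetilde A$ follow, together with the shape of the Auslander–Reiten quiver.

## 1. Introduction

By a theorem of Happel [Hap87], sequences of reflections account for all derived equivalence classes of path algebras of acyclic quivers. Amiot and Oppermann [AO13] extended this to algebras of global dimension at most 2 whose generalized cluster category is the cluster category of an acyclic quiver. To such an algebra $\Lambda$ one attaches a graded Jacobian algebra $\overline\Lambda$, and graded mutations take the place of reflections. The purpose of this paper is to simplify the proof of their main theorem.

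**Theorem 1.1** ([AO13]; see Theorem 5.2 and Corollary 5.3). *Let $\Lambda_1$ and $\Lambda_2$ have global dimension at most 2, with $\Lambda_1$ of acyclic cluster type. They are derived equivalent if and only if a sequence of graded mutations leads from $\overline\Lambda_1$ to $\overline\Lambda_2$.*

The proof in [AO13], the only one we know of, rests on the theory developed in [AO14]. It shows that graded mutation of quivers with potential computes the graded endomorphism algebra of every mutated object, refining [BIRSm11]. It transports graded equivalences along mutations, and then applies a recognition theorem for cluster-tilting subcategories. The Auslander–Reiten quiver in type $\widetilde A$ requires a further theorem of [AO14] on $\mathbb Z^2$-gradings. More recent work on gradings and cluster equivalence [Pan26] quotes the classification from [AO13].

We use none of these theorems, because we follow only the *quiver* along a sequence of mutations. The arrows at a vertex are recorded by the middle term of an Auslander–Reiten triangle, and this object does not change when another vertex is mutated. This gives the graded mutation rule. Once the quiver is acyclic there are no relations to keep track of, and the derived category can be written down.

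**Theorem 1.2** (see Theorem 4.1). *Suppose that $\Lambda$ induces the grading $d$ on an acyclic quiver $Q$, and let $H=(kQ,d)$. Then there is a $k$-linear equivalence $\mathcal D^b(\operatorname{gr}H)/\mathbb S_2\langle1\rangle\simeq\mathcal D^b(\Lambda)$.*

In type $\widetilde A$ this is [AO13, Corollary 5.3]. We prove it first, for every $Q$, using only complexes of projectives. Theorem 1.1 and the following results of [AO13] are then short consequences.

**Theorem 1.3** (see Corollary 5.4, Theorem 6.2 and Corollary 6.3). *An algebra of tree cluster type $Q$ is derived equivalent to $kQ$. Algebras of cluster type $\widetilde A_{p,q}$ are classified up to derived equivalence by an integer $w$, taken up to sign if $p=q$. If $w\ne0$, the derived category has $3|w|$ Auslander–Reiten components.*

Several ideas are borrowed. Theorem 1.2 is a graded form of the theorem of Keller and Reiten [KR08]. Lifting a path category to complexes and comparing Serre functors are ideas from that paper and Van den Bergh's appendix to it. The two octahedra in Proposition 3.3 are those of Dehy and Keller [DK08]. The ungraded mutation rule is due to [BMR08, BIRSc09], and is treated through Grothendieck groups and indices in [Pal09, GP24]. Our encoding of graded quivers by Laurent polynomials agrees, up to sign and diagonal terms, with the Euler matrix in [Cas26]. The final passage to a tilting complex is as in [AO14].

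Apart from the definition of graded mutation, the results that we import are ungraded. Potentials enter only in Section 5, to translate from graded quivers to the language of Theorem 1.1.

The paper is organized as follows. Section 2 collects the known results that we need. The mutation rule is proved in Section 3 and Theorem 1.2 in Section 4. Section 5 contains the main theorem and the tree case. Section 6 treats type $\widetilde A$ and closes with an example.

## 2. Background

The field $k$ is algebraically closed, algebras are basic and finite dimensional, and functors are $k$-linear. We write $D$ for the $k$-dual and $\mathbb S$ for a Serre functor. We put $\mathbb S_2=\mathbb S[-2]$ and $\tau=\mathbb S_2[1]$.

### 2.1. Generalized cluster categories

Let $\Lambda$ have global dimension at most 2. Its generalized cluster category [Ami09] comes with a triangle functor $\pi\colon\mathcal D^b(\Lambda)\to\mathcal C_\Lambda$ satisfying
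$$\operatorname{Hom}(\pi X,\pi Y)=\bigoplus_{p\in\mathbb Z}\operatorname{Hom}(X,\mathbb S_2^{-p}Y).$$
In particular $\overline\Lambda=\operatorname{End}(\pi\Lambda)$ is graded. If it is finite dimensional, $\Lambda$ is called *$\tau_2$-finite*. In that case $\mathcal C_\Lambda$ is Hom-finite and 2-Calabi–Yau, and $\pi\Lambda$ is *cluster-tilting*: $\operatorname{Hom}(\pi\Lambda,X[1])=0$ if and only if $X\in\operatorname{add}\pi\Lambda$.

A finite dimensional graded algebra is local if its degree zero part is local [GG82]. Hence $\pi$ preserves indecomposability. For indecomposable $X$ and $Y$, we have $\pi X\cong\pi Y$ if and only if $Y\cong\mathbb S_2^pX$ for some $p$, which is then unique.

The mutation $\mu_i$ of a basic cluster-tilting object replaces its $i$-th summand by the cone of its minimal left approximation by sums of the other summands. The result is again basic cluster-tilting [IY08, Theorem 5.3].

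For an acyclic quiver $Q$ we put $\mathcal C_Q=\mathcal C_{kQ}$. A $\tau_2$-finite algebra $\Lambda$ is *of cluster type $Q$* if $\mathcal C_\Lambda$ is triangle equivalent to $\mathcal C_Q$.

**Theorem 2.1.** *Let $Q$ be an acyclic quiver with $n$ vertices.*

(a) *A basic object $X\in\mathcal C_Q$ is cluster-tilting if and only if it has $n$ indecomposable summands and $\operatorname{Hom}(X,X[1])=0$* [BMRRT06].

(b) *Any two basic cluster-tilting objects are linked by mutations* [BMRRT06].

(c) *If $X$ is basic cluster-tilting, the quiver of $\operatorname{End}(X)$ has no loops or 2-cycles* [BMRRT06, BMR08]. *If this quiver is acyclic, then $\operatorname{End}(X)$ is its path algebra* [KR07].

### 2.2. Graded mutation

A *graded quiver* is a quiver with a degree $d(a)\in\mathbb Z$ on each arrow. Two graded quivers are *equivalent* if they become isomorphic after replacing $d(a)$ by $d(a)+r_j-r_i$ for all $a\colon i\to j$, for suitable integers $r_i$. For path algebras this is the graded equivalence of [AO13].

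**Definition 2.2** ([AO14]). Let $\Gamma$ be a graded quiver without loops or 2-cycles. Its *left mutation* $\mu_i^L\Gamma$ is obtained in three steps.

1. For each pair $a\colon l\to i$, $b\colon i\to j$, add an arrow $[ba]\colon l\to j$ of degree $d(a)+d(b)$.
2. Reverse each arrow $a$ ending at $i$, giving it degree $1-d(a)$. Reverse each arrow $b$ starting at $i$, giving it degree $-d(b)$.
3. Delete a maximal disjoint collection of 2-cycles of total degree 1.

The *right mutation* $\mu_i^R$ uses the degrees $-d(a)$ and $1-d(b)$ in step 2.

A *graded QP* is a graded quiver with a potential $W$ homogeneous of degree 1. To mutate it, one performs steps 1 and 2, takes the potential $[W]+\sum a^*b^*[ba]$ of [DWZ08], and passes to the reduced part. The reduction deletes only 2-cycles of degree 1. These operations are well defined up to graded right equivalence, and $\mu_i^L$ and $\mu_i^R$ are mutually inverse [AO14, Section 6].

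The graded QP $(\overline Q,W,d_\Lambda)$ of $\Lambda$ consists of the arrows of $\Lambda$ in degree 0, and one arrow $a_r$ of degree 1 opposite to each minimal relation $r$. Its potential is $W=\sum a_rr$. For $\tau_2$-finite $\Lambda$, its graded Jacobian algebra is $\overline\Lambda$ [Ami09, Kel11].

A QP with finite dimensional Jacobian algebra has a cluster category $\mathcal C(Q,W)$. This category has a canonical cluster-tilting object, whose endomorphism algebra is the Jacobian algebra [Ami09].

**Theorem 2.3.**

(a) [Kel11, Theorem 6.12] *For $\tau_2$-finite $\Lambda$, there is a triangle equivalence $\mathcal C_\Lambda\simeq\mathcal C(\overline Q,W)$ taking $\pi\Lambda$ to the canonical object.*

(b) [KY11] *If $(Q,W)$ is Jacobi-finite and has no loops or 2-cycles, there is a triangle equivalence $\mathcal C(\mu_i(Q,W))\simeq\mathcal C(Q,W)$ taking the canonical object to the mutation at $i$ of the canonical object.*

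## 3. Graded mutation and Auslander–Reiten triangles

In this section and the next, $\Lambda$ is of acyclic cluster type and $\mathcal D=\mathcal D^b(\Lambda)$.

### 3.1. Lifts and indices

A *lift* is an object $T=T_1\oplus\dots\oplus T_n$ of $\mathcal D$, with indecomposable $T_i$, such that $\pi T$ is basic cluster-tilting. For instance, $\Lambda$ is a lift. We put
$$\mathcal U=\operatorname{add}\{\mathbb S_2^pT\mid p\in\mathbb Z\},$$
so that $\operatorname{Hom}(\mathcal U,\mathcal U[1])=0$.

Let $\Gamma(T)$ be the graded quiver of the graded algebra $\operatorname{End}(\pi T)$. Its arrows $i\to j$ of degree $p$ correspond to a basis of the irreducible maps $T_i\to\mathbb S_2^{-p}T_j$ in $\mathcal U$. It has no loops or 2-cycles, and $\Gamma(\Lambda)=(\overline Q,d_\Lambda)$. Replacing each $T_i$ by $\mathbb S_2^{r_i}T_i$ changes $\Gamma(T)$ by the equivalence given by the integers $r_i$.

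**Lemma 3.1.** *Every $X\in\mathcal D$ lies in a triangle $U_1\to U_0\to X\to U_1[1]$ with $U_0,U_1\in\mathcal U$.*

*Proof.* Since $\operatorname{Hom}(\pi T,\pi X)$ is finite dimensional, there is a right $\mathcal U$-approximation $U_0\to X$. Complete it to a triangle as displayed. The long exact sequence gives $\operatorname{Hom}(\mathcal U,U_1[1])=0$. Thus $\pi U_1\in\operatorname{add}\pi T$, and so $U_1\in\mathcal U$. ∎

In any such triangle $U_0\to X$ is a right approximation, so the triangle is the sum of a minimal one and a trivial one. The *index* $\operatorname{ind}_TX=[U_0]-[U_1]$ is therefore well defined in the split Grothendieck group of $\mathcal U$. We identify this group with $\mathbb Z[t^{\pm1}]^n$ by $[\mathbb S_2^pT_l]=t^pe_l$.

For a graded quiver $\Gamma$ and a vertex $j$, put
$$c_j(\Gamma)=\sum_{a\colon l\to j}t^{d(a)}e_l-\sum_{a\colon j\to l}t^{1-d(a)}e_l .$$
Two terms cancel precisely when the arrows form a 2-cycle of degree 1. If $\Gamma$ has no loops and no such 2-cycles, then $c_j(\Gamma)$ determines all arrows at $j$, with their degrees.

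### 3.2. The mutation rule

The sink and source maps of $T_j$ in $\mathcal U$, that is, its minimal right and left almost split maps, are
$$B_j^-=\bigoplus_{a\colon l\to j}\mathbb S_2^{d(a)}T_l\longrightarrow T_j,\qquad T_j\longrightarrow B_j^+=\bigoplus_{a\colon j\to l}\mathbb S_2^{-d(a)}T_l .$$
Complete them to triangles
$$T_j^R\to B_j^-\to T_j\to T_j^R[1],\qquad T_j\to B_j^+\to T_j^L\to T_j[1].\tag{3.1}$$
Finally, let $\tau T_j\xrightarrow{u}M_j\xrightarrow{v}T_j\to\tau T_j[1]$ be the Auslander–Reiten triangle in $\mathcal D$. The object $M_j$ depends only on $T_j$, and not on the other summands of $T$.

**Lemma 3.2.** *There is a triangle $\mathbb S_2B_j^+\to B_j^-\to M_j\to\mathbb S_2B_j^+[1]$. In particular $\operatorname{ind}_TM_j=c_j(\Gamma(T))$. Moreover $T_j^R\cong\mathbb S_2T_j^L$.*

*Proof.* Choose a triangle $U_1\to U_0\xrightarrow{f}M_j\xrightarrow{g}U_1[1]$ as in Lemma 3.1, with first map in the radical. Then $f$ is a minimal right $\mathcal U$-approximation, and $g$ is a minimal left $\mathcal U[1]$-approximation.

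Since $\operatorname{Hom}(\mathcal U,\tau T_j)=0$, the map $v$ identifies $\operatorname{Hom}(-,M_j)$ with $\operatorname{rad}(-,T_j)$ on $\mathcal U$. Hence $vf$ is the sink map of $T_j$, and $U_0\cong B_j^-$.

Dually, since $\operatorname{Hom}(T_j,\mathcal U[1])=0$, the map $u$ identifies $\operatorname{Hom}(M_j,-)$ with $\operatorname{rad}(\tau T_j,-)$ on $\mathcal U[1]=\tau\mathcal U$. Hence $gu$ is the source map of $\tau T_j$ in $\tau\mathcal U$, and $U_1\cong\mathbb S_2B_j^+$.

The octahedral axiom for $vf$ shows that $vf$ and $gu$ have isomorphic cones. These cones are $T_j^R[1]$ and $\tau T_j^L$. ∎

Define $\mu_i^LT$ and $\mu_i^RT$ by replacing $T_i$ with $T_i^L$ and $T_i^R$, respectively. As there is no loop at $i$, the functor $\pi$ takes $T_i\to B_i^+$ to the approximation that defines $\mu_i$. So both objects are lifts, with image $\mu_i(\pi T)$.

**Proposition 3.3.** *We have $\Gamma(\mu_i^LT)=\mu_i^L\Gamma(T)$ and $\Gamma(\mu_i^RT)=\mu_i^R\Gamma(T)$.*

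*Proof.* The second equality follows from the first, because $T_i^R\cong\mathbb S_2T_i^L$. Put $T'=\mu_i^LT$, with associated subcategory $\mathcal U'$, and write $e_i'=[T_i^L]$. Fix $j\neq i$.

We compute $\operatorname{ind}_{T'}M_j$ from the triangle of Lemma 3.2. Since there are no 2-cycles, the objects $\mathbb S_2^pT_i$ occur in at most one of $B_j^+$ and $B_j^-$.

*Case 1: they do not occur in $B_j^+$.* Apply powers of $\mathbb S_2$ to the first triangle in (3.1) for $T_i$, and add trivial triangles. This gives a triangle $V\to Z\to B_j^-\to V[1]$ with $V,Z\in\mathcal U'$. Complete the composite $Z\to B_j^-\to M_j$ to a triangle $Y\to Z\to M_j\to Y[1]$. The octahedral axiom gives a triangle
$$V\to Y\to\mathbb S_2B_j^+\to V[1],$$
which splits because $V$ and $\mathbb S_2B_j^+$ lie in $\mathcal U'$. Thus $\operatorname{ind}_{T'}M_j=[Z]-[V]-[\mathbb S_2B_j^+]$. This is obtained from $c_j(\Gamma(T))$ by the substitution $e_i\mapsto[B_i^-]-te_i'$. The term of an arrow $b\colon i\to j$ changes as follows:
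$$t^{d(b)}e_i\longmapsto\sum_{a\colon l\to i}t^{d(a)+d(b)}e_l-t^{1+d(b)}e_i'.$$

*Case 2: they do not occur in $B_j^-$.* The second triangle in (3.1) gives a triangle $\mathbb S_2B_j^+\to Y\to V\to\mathbb S_2B_j^+[1]$ with $Y,V\in\mathcal U'$. Let $Z$ be the cone of the composite $M_j[-1]\to\mathbb S_2B_j^+\to Y$. The octahedral axiom gives a triangle $B_j^-\to Z\to V\to B_j^-[1]$, which again splits. Thus $\operatorname{ind}_{T'}M_j=[B_j^-]+[V]-[Y]$, and the substitution is $e_i\mapsto[B_i^+]-e_i'$. The term of an arrow $a\colon j\to i$ changes as follows:
$$-t^{1-d(a)}e_i\longmapsto-\sum_{b\colon i\to l}t^{1-d(a)-d(b)}e_l+t^{1-d(a)}e_i'.$$

In both cases the new terms are exactly those of the composite and reversed arrows in Definition 2.2. Lemma 3.2, applied to $T'$, now gives
$$c_j(\Gamma(T'))=\operatorname{ind}_{T'}M_j=c_j(\mu_i^L\Gamma(T))\qquad\text{for all }j\ne i.$$
Neither quiver has loops or 2-cycles of degree 1, and every arrow has an endpoint $j\neq i$. So the two graded quivers coincide. ∎

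## 4. The derived category as an orbit category

In this section we fix a lift $T$ such that $\Gamma(T)=(Q,d)$ is acyclic. Let $H$ be $kQ$ graded by $d$. Let $\operatorname{gr}H$ be its category of finite dimensional graded modules, with degree shift $\langle1\rangle$, and let $\mathcal P$ be the subcategory of projectives. We put
$$\mathcal K=K^b(\mathcal P)=\mathcal D^b(\operatorname{gr}H),\qquad F=\mathbb S_2\langle1\rangle\colon\mathcal K\to\mathcal K .$$
The orbit category $\mathcal K/F$ has the objects of $\mathcal K$ and the morphism spaces $\bigoplus_m\operatorname{Hom}(Y,F^mY')$.

**Theorem 4.1.** *There is a triangle functor $G\colon\mathcal K\to\mathcal D$ which induces a $k$-linear equivalence $\mathcal K/F\simeq\mathcal D$.*

### 4.1. Two lemmas

The category $\mathcal P$ is the additive hull of the path category of the covering quiver $\widetilde Q$. This quiver has a vertex $P_i\langle p\rangle$ for each $i\in Q_0$ and $p\in\mathbb Z$, and an arrow $P_i\langle p\rangle\to P_j\langle p+d(a)\rangle$ for each $a\colon i\to j$. Only finitely many paths end at each vertex.

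We identify $\mathcal D$ with $K^b(\operatorname{proj}\Lambda)$. A functor $A\colon\mathcal P\to C^b(\operatorname{proj}\Lambda)$ yields a triangle functor $\widehat A\colon\mathcal K\to\mathcal D$, by applying $A$ termwise and taking total complexes.

**Lemma 4.2.** (a) *Every functor $\mathcal P\to\mathcal D$ is isomorphic to the restriction of some $\widehat A$.*

(b) *If $\widehat A$ and $\widehat B$ have isomorphic restrictions to $\mathcal P$, then $\widehat A\cong\widehat B$.*

*Proof.* For (a), choose a chain map representing the image of each arrow of $\widetilde Q$. There are no relations to check.

For (b), represent the given isomorphism by homotopy equivalences $\alpha_x\colon Ax\to Bx$, for $x\in\widetilde Q_0$. For each arrow $a\colon x\to y$, choose a null-homotopy $h_a$ of $B(a)\alpha_x-\alpha_yA(a)$. Consider the standard resolution of a representation of a quiver,
$$0\to\bigoplus_{a\colon x\to y}\mathcal P(y,z)\otimes Ax\xrightarrow{\ \partial\ }\bigoplus_x\mathcal P(x,z)\otimes Ax\to Az\to0,$$
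where $\partial(u\otimes m)=ua\otimes m-u\otimes A(a)m$. It is natural in $z$. For each vertex $z$ it is split by $m\mapsto1_z\otimes m$. So $A'=\operatorname{Cone}(\partial)$ has a natural map to $A$ which is a homotopy equivalence at each $z$.

Map the middle term to $Bz$ by $u\otimes m\mapsto B(u)\alpha_xm$. The composite with $\partial$ has the null-homotopy $u\otimes m\mapsto B(u)h_am$, which is natural in $z$. We obtain a natural map $A'\to B$. Its composite with the splitting at $z$ is $\alpha_z$, so it too is a homotopy equivalence at each $z$.

The resulting morphisms of triangle functors $\widehat A\leftarrow\widehat{A'}\to\widehat B$ are invertible on $\mathcal P$, and hence on $\mathcal K$. ∎

Let $\mathcal F\subset\mathcal K$ consist of the objects isomorphic to a two-term complex $P^{-1}\to P^0$. Since $H$ is hereditary, these are the objects $M\oplus P[1]$ with $M\in\operatorname{gr}H$ and $P\in\mathcal P$. As in [BMRRT06], they form a fundamental domain.

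**Lemma 4.3.** *The $F$-orbit of each indecomposable object meets $\mathcal F$. Moreover $\operatorname{Hom}(\mathcal P,F^m\mathcal F)=0$ for $m\ne0$.*

*Proof.* Each indecomposable has the form $M[l]$ with $M\in\operatorname{gr}H$; call $l$ its level. The functor $F$ lowers the level by 2 if $M$ is projective, and by 1 otherwise. So each orbit has a last member of non-negative level, and these last members are exactly the indecomposables of $\mathcal F$. All other members have non-zero level, and receive no non-zero maps from $\mathcal P$. ∎

### 4.2. Proof of Theorem 4.1

*Step 1: The functor $G$.* By Theorem 2.1(c), a choice of homogeneous representatives of the arrows gives a graded isomorphism $H\cong\operatorname{End}(\pi T)$. In other words, $P_i\langle p\rangle\mapsto\mathbb S_2^{-p}T_i$ defines an equivalence $\mathcal P\to\mathcal U$ which turns $\langle1\rangle$ into $\mathbb S_2^{-1}$. Extend it to $G=\widehat A$ by Lemma 4.2(a).

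By Lemma 3.1, every object of $\mathcal D$ is isomorphic to $GY$ for some $Y\in\mathcal F$. Furthermore, $G$ induces bijections
$$\operatorname{Hom}(P,Y)\xrightarrow{\ \sim\ }\operatorname{Hom}(GP,GY)\qquad(P\in\mathcal P,\ Y\in\mathcal F).\tag{4.1}$$
To see this, apply the five lemma to the triangle $P^{-1}\to P^0\to Y\to P^{-1}[1]$, using $\operatorname{Hom}(\mathcal P,\mathcal P[1])=0=\operatorname{Hom}(\mathcal U,\mathcal U[1])$.

*Step 2: We have $G\mathbb S\cong\mathbb SG$ on $\mathcal P$.* Serre duality and (4.1) give bijections
$$\operatorname{Hom}(Y,\mathbb SP)\cong D\operatorname{Hom}(P,Y)\cong D\operatorname{Hom}(GP,GY)\cong\operatorname{Hom}(GY,\mathbb SGP),\tag{4.2}$$
natural in $Y\in\mathcal F$ and $P\in\mathcal P$. The object $\mathbb SP$ is an injective module, so it lies in $\mathcal F$. By Yoneda's lemma, (4.2) has the form $f\mapsto\alpha_P\circ Gf$ for a map $\alpha_P\colon G\mathbb SP\to\mathbb SGP$ which is natural in $P$.

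To show that $\alpha_P$ is invertible, choose an isomorphism $\varphi\colon GY\to\mathbb SGP$ with $Y\in\mathcal F$. Write $\varphi=\alpha_P\circ Gf$ with $f\colon Y\to\mathbb SP$. For $P'\in\mathcal P$ we have
$$\operatorname{Hom}(GP'[1],\mathbb SGP)\cong D\operatorname{Hom}(GP,GP'[1])=0 .$$
Hence $Y$ has no non-zero summand $P'[1]$, and so it is a module. The composite
$$\operatorname{Hom}(P',Y)\xrightarrow{f_*}\operatorname{Hom}(P',\mathbb SP)\xrightarrow{(4.2)}\operatorname{Hom}(GP',\mathbb SGP)$$
is $u\mapsto\varphi\circ Gu$, which is bijective by (4.1). So $f_*$ is bijective for all $P'$, and $f$ is an isomorphism of modules. Therefore $\alpha_P$ is an isomorphism.

*Step 3: We have $GF\cong G$.* For $P\in\mathcal P$, Steps 1 and 2 give natural isomorphisms $GFP\cong\mathbb S_2G(P\langle1\rangle)\cong GP$. The functor $F$ is the tensor product with a bounded complex $R$ of graded projective bimodules, namely a resolution of $DH\langle1\rangle[-2]$. Thus $GF\cong\widehat B$, where $B(P)$ is the total complex of $A(P\otimes_HR)$. Lemma 4.2(b) gives $GF\cong G$.

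Consequently $G$ induces a functor $\mathcal K/F\to\mathcal D$. It is dense by Step 1.

*Step 4: The induced functor is fully faithful.* We must show that
$$\bigoplus_m\operatorname{Hom}(Y,F^mY')\longrightarrow\operatorname{Hom}(GY,GY')$$
is bijective, and may assume that $Y'$ is indecomposable. This map is a morphism of cohomological functors in $Y$, so it suffices to treat $Y=P[l]$ with $P\in\mathcal P$. We may replace $Y'$ by any member of its $F$-orbit. By Lemma 4.3 we can thus arrange that $Y'\in\mathcal F[l]$, and then only the summand $m=0$ is non-zero. On this summand the map is a shift of (4.1). ∎

## 5. Derived equivalence classes

We now return to quivers with potential. For a sequence $s$ of vertices, $\mu_s$ denotes the corresponding composite of mutations.

**Lemma 5.1.** *Let $\Lambda$ be of acyclic cluster type. Every sequence of left and right mutations can be applied to $(\overline Q,W,d_\Lambda)$. The underlying graded quiver of the result is obtained by applying the same sequence to $\Gamma(\Lambda)$.*

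*Proof.* By Theorem 2.3 and induction, each QP along the sequence has as its Jacobian algebra the endomorphism algebra of a cluster-tilting object of $\mathcal C_\Lambda$. It is reduced, so by Theorem 2.1(c) it has no loops or 2-cycles. The reduction deletes only 2-cycles of degree 1 and leaves none. It therefore agrees with step 3 of Definition 2.2. ∎

Let $\Lambda$ be of cluster type $Q$. Following [AO13], a grading $d$ on $Q$ is *induced by $\Lambda$* if $\mu_s^L(\overline Q,W,d_\Lambda)\cong(Q,0,d)$ for some $s$. An acyclic quiver carries only the zero potential. So, by Lemma 5.1 and Proposition 3.3, the condition means that $\Gamma(\mu_s^L\Lambda)\cong(Q,d)$. Induced gradings exist by Theorem 2.1(b).

**Theorem 5.2.** *For algebras $\Lambda_1$ and $\Lambda_2$ of the same acyclic cluster type $Q$, the following are equivalent.*

1. *The algebras are derived equivalent.*
2. *Some grading on $Q$ induced by $\Lambda_1$ is equivalent to some grading induced by $\Lambda_2$.*
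3. *Their graded QPs are linked by left and right mutations.*
4. *The graded quivers $\Gamma(\Lambda_1)$ and $\Gamma(\Lambda_2)$ are linked by left and right mutations.*

*Proof.* (1)⇒(2). Let $\Phi\colon\mathcal D^b(\Lambda_1)\to\mathcal D^b(\Lambda_2)$ be a triangle equivalence, and choose $T=\mu_s^L\Lambda_1$ with $\Gamma(T)\cong(Q,d)$. The functor $\Phi$ commutes with $\mathbb S_2$. Hence $\Phi T$ is a lift by Theorem 2.1(a), and $\Gamma(\Phi T)\cong(Q,d)$.

By Theorem 2.1(b), there is a sequence $s'$ such that $\mu_{s'}^L\Lambda_2$ and $\Phi T$ have the same image in $\mathcal C_{\Lambda_2}$. Their summands then agree up to powers of $\mathbb S_2$, so their graded quivers are equivalent.

(2)⇒(3). By Definition 2.2, applying $\mu_i^L$ twice to $(Q,0,d)$ gives back $Q$. The degrees of the arrows ending at $i$ drop by 1, and those of the arrows starting at $i$ rise by 1. Applying $\mu_i^R$ twice has the opposite effect. So equivalent gradings on $Q$ give graded QPs that are linked by mutations. Since $\mu_i^R$ is inverse to $\mu_i^L$, we get (3).

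(3)⇒(4) is Lemma 5.1.

(4)⇒(1). Let $d$ be a grading on $Q$ induced by $\Lambda_2$. By (4) and Proposition 3.3, both derived categories contain a lift with graded quiver $(Q,d)$. Theorem 4.1 gives triangle functors $G_i\colon\mathcal K\to\mathcal D^b(\Lambda_i)$ which induce equivalences from the same category $\mathcal K/F$.

Choose $Y$ with $G_2Y\cong\Lambda_2$, and put $X=G_1Y$. For all $Y'\in\mathcal K$ and $l\in\mathbb Z$ we have
$$\operatorname{Hom}(X,G_1Y'[l])\cong\operatorname{Hom}_{\mathcal K/F}(Y,Y'[l])\cong\operatorname{Hom}(\Lambda_2,G_2Y'[l]).\tag{5.1}$$
Taking $Y'=Y$ shows that $\operatorname{Hom}(X,X[l])=0$ for $l\neq0$, and that $\operatorname{End}(X)\cong\Lambda_2$ as algebras.

Since $\Lambda_2$ has finite global dimension, $X$ defines a fully faithful triangle functor $\mathcal D^b(\Lambda_2)\to\mathcal D^b(\Lambda_1)$ with right adjoint $\mathbf R\!\operatorname{Hom}(X,-)$ [Kel94]. By (5.1), the right adjoint annihilates no non-zero object. So the functor is an equivalence. ∎

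Theorem 1.1 makes no assumption on the cluster type of $\Lambda_2$. We check that none is needed.

**Corollary 5.3.** *Let $\Lambda_1$ be of acyclic cluster type $Q$, and let $\Lambda_2$ have global dimension at most 2. They are derived equivalent if and only if $\overline\Lambda_2$ is isomorphic, as a graded algebra, to the Jacobian algebra of an iterated graded mutation of the graded QP of $\Lambda_1$.*

*Proof.* Derived equivalence preserves $\tau_2$-finiteness and the generalized cluster category [AO14, Section 7]. So necessity follows from (1)⇒(3).

Conversely, assume that there is such an isomorphism. Then $\Lambda_2$ is $\tau_2$-finite and condition (4) holds, so it remains to see that $\Lambda_2$ is of cluster type $Q$. Recall from [DWZ08] that a QP with Jacobian algebra $J$ is *rigid* if $J/[J,J]$ is spanned by the vertices. Rigidity is preserved by mutation, and a reduced rigid QP has no 2-cycles.

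Now $\overline\Lambda_2$ is the Jacobian algebra of an iterated mutation of the rigid QP $(Q,0)$. Hence the QP of $\Lambda_2$ is rigid. Its quiver can be mutated to $Q$, so the QP can be mutated to $(Q,0)$. Theorem 2.3 gives $\mathcal C_{\Lambda_2}\simeq\mathcal C(Q,0)\simeq\mathcal C_Q$. ∎

**Corollary 5.4.** *If the underlying graph of $Q$ is a tree, every algebra of cluster type $Q$ is derived equivalent to $kQ$.*

*Proof.* On a tree, the equations $d(a)=r_j-r_i$ can be solved one edge at a time. So every grading is equivalent to the zero grading, which is induced by $kQ$. Apply Theorem 5.2. ∎

## 6. Algebras of cluster type $\widetilde A_{p,q}$

In this section $Q$ consists of two paths, of lengths $p\ge q\ge1$, from a common source to a common sink.

### 6.1. The weight

Consider a graded quiver whose underlying graph is a cycle, traversed so that $p$ arrows point forwards and $q$ backwards. Its *weight* is the sum of the degrees of the forward arrows minus the sum of the degrees of the backward arrows. If $p=q$, both directions are allowed, and we regard the weight as defined up to sign.

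Equivalences preserve the weight, and they allow us to make all degrees but one zero. So two gradings on $Q$ are equivalent if and only if they have the same weight.

We need one more ungraded fact. Any two basic cluster-tilting objects of $\mathcal C_Q$ with acyclic quivers are linked by mutations at sinks and sources [CK06, Corollary 4].

**Lemma 6.1.** *All gradings on $Q$ induced by $\Lambda$ have the same weight $w(\Lambda)$.*

*Proof.* By the fact just recalled and Proposition 3.3, it suffices to consider one left mutation at a sink or a source. It reverses a forward arrow $a$ and a backward arrow $b$. Their degrees become $\varepsilon-d(a)$ and $\varepsilon-d(b)$, for the same $\varepsilon\in\{0,1\}$. Their contribution to the weight is then $(\varepsilon-d(b))-(\varepsilon-d(a))=d(a)-d(b)$, as before. ∎

Theorem 5.2 now gives the classification.

**Theorem 6.2.** *Two algebras of cluster type $\widetilde A_{p,q}$ are derived equivalent if and only if their weights are equal (up to sign, when $p=q$).* ∎

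### 6.2. The Auslander–Reiten quiver

**Corollary 6.3.** *Suppose that $w=w(\Lambda)\ne0$. Then the Auslander–Reiten quiver of $\mathcal D^b(\Lambda)$ consists of $|w|$ components $\mathbb ZA_\infty^\infty$ and $2|w|$ components $\mathbb ZA_\infty$. The algebra $\Lambda$ is representation finite and not piecewise hereditary.*

*Proof.* The quiver $\widetilde Q$ is a disjoint union of $|w|$ quivers of type $A_\infty^\infty$ without infinite paths. Each of them contributes to $\mathcal K$ one component $\mathbb ZA_\infty^\infty$ containing the projectives, two regular components $\mathbb ZA_\infty$, and the shifts of these, all distinct [BLP13].

The $3|w|$ unshifted components are fixed by $\tau$ and permuted by $\langle1\rangle$. Since $F=\tau[-1]\langle1\rangle$, the powers of $F$ act freely on the components, and each orbit contains exactly one unshifted component. Theorem 4.1 gives the first claim.

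By [Hap01], a piecewise hereditary algebra is derived equivalent to a product of hereditary and canonical algebras. Its derived category thus has infinitely many components, unless all of them are of the form $\mathbb Z\Delta$ with $\Delta$ Dynkin. So $\Lambda$ is not piecewise hereditary.

Finally, write an indecomposable $\Lambda$-module $X$ as $GY$ with $Y\in\mathcal F$ indecomposable. By (4.1) we have $\dim H^0Y=\dim\operatorname{Hom}(\pi T,\pi X)$, which is bounded in terms of $\dim X$. Indecomposable representations of $\widetilde Q$ are interval modules, so there are finitely many of each dimension up to $\langle1\rangle$. Also $G(Y\langle1\rangle)\cong\mathbb S_2^{-1}GY$, as both are cones of the same map in $\mathcal U$.

Hence the indecomposable $\Lambda$-modules of a given dimension lie in finitely many $\mathbb S_2$-orbits. Each orbit contains finitely many modules, because $\operatorname{Hom}(\pi\Lambda,\pi X)$ is finite dimensional. By the second Brauer–Thrall theorem [Bau85, Bon85], an algebra with finitely many indecomposables of each dimension is representation finite. ∎

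### 6.3. Example

Let $\Lambda$ be the oriented cycle $1\to2\to3\to4\to1$, with the path $3\to4\to1$ set to zero. This is one of the algebras of cluster type $\widetilde A_{2,2}$ listed in [AO13]. The quiver $\Gamma(\Lambda)$ has one additional arrow $1\to3$, of degree 1. Therefore
$$c_1=e_4-te_2-e_3,\qquad c_3=e_2+te_1-te_4 .$$
To mutate at 4, substitute $e_4\mapsto e_3-te_4'$ in $c_1$ and $e_4\mapsto e_1-e_4'$ in $c_3$. This gives $-te_2-te_4'$ and $e_2+te_4'$.

The new quiver consists of the paths $1\to2\to3$ and $1\to4\to3$, and its only arrow of non-zero degree is $4\to3$, of degree 1. Thus $|w(\Lambda)|=1$. The algebra is not derived equivalent to $k\widetilde A_{2,2}$, and its derived category has three Auslander–Reiten components.
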